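\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cc}{cc}
\newcommand{\eps}{\varepsilon}

\title{Approximation Schemes and Treewidth Bounds for\\ Stackelberg Spanning Tree Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give the first approximation schemes for the Stackelberg minimum spanning tree game on planar
and minor-free graphs. In this game a seller prices some of the edges of a graph, the other edges
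have fixed costs, and the seller collects the prices of her edges that end up in a minimum
spanning tree. The best ratio known so far was $O(\log n)$, even on planar graphs. On every proper
minor-closed class, and for every fixed $\eps>0$, we obtain a $(1-\eps)$-approximation in time
$n^{O(\log\log n)}$. On planar graphs with a bounded number of distinct costs the time is
polynomial. We also prove the conjecture of Cardinal et al.\ that the game is not fixed-parameter
tractable in the treewidth $t$. It is W[1]-hard, it can be solved in time $n^{O(t)}$, and this
exponent is optimal under the exponential time hypothesis.

We borrow the notion of a partial cut from the work of Ostrovsky, Rabani and Siman Tov on spanning tree
interdiction. The price of each sold edge is certified by one partial cut, so the seller may
withdraw edges without harming the others. We show that withdrawing an $\eps$ fraction of her
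edges reduces the treewidth to $O(\eps^{-1}\log n)$, although the fixed-cost spanning tree stays
in the graph in full.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
An instance of the Stackelberg minimum spanning tree game (\textsc{StackMST}) is an undirected
graph with red and blue edges. The red edges have fixed costs and contain a spanning tree. A
seller sets prices on the blue edges. A buyer then purchases a minimum spanning tree, preferring
blue edges in case of a tie. The seller wants to maximize her revenue, the total price of the
purchased blue edges.

Cardinal, Demaine, Fiorini, Joret, Newman and Weimann~\cite{CDF13} proved that the problem is
NP-hard on planar graphs, and that it can be solved in time $2^{O(t^3)}m+m^{O(t^2)}$ on graphs
with $m$ edges and treewidth $t$. They left two questions. The first is whether planar graphs
admit an approximation scheme. The second is whether the problem is fixed-parameter tractable in
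$t$, and they conjectured that it is not.

Our main result is an approximation scheme for every class of graphs that excludes a fixed minor.
On $n$ vertices it earns a $1-\eps$ fraction of the optimum in time
$n^{O(\eps^{-1}\log(\eps^{-1}\log n))}$. On planar graphs with $k$ distinct red costs the time is
also at most $n^{O(\eps^{-1}\log(k+1))}$, which is polynomial for fixed $k$. For arbitrary costs
and every fixed $\eta>0$, the same algorithm gives an $O(\log^\eta n)$-approximation in polynomial
time. We then settle the second question. The problem is W[1]-hard in $t$ and solvable in time
$n^{O(t)}$, and it has no $f(t)\,n^{o(t)}$ time algorithm unless the exponential time hypothesis
(ETH) fails.

Our answer to the first question falls short in one respect. When the number of distinct costs is
unbounded, the exponent contains a factor $\log\log n$, and we do not know how to remove it. The
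scheme does show that the problem is not APX-hard on any proper minor-closed class, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.

\paragraph{Motivation.}
\textsc{StackMST} models a provider who sells links of a network in competition with others.
Road, pipeline and cable networks are often planar or nearly so, and many network optimization
problems have approximation schemes on such graphs. The usual methods delete or contract a
small share of all the edges. Here the red edges are an obstacle. Deleting them removes the
competition and can inflate the revenue without bound, while contracting them gives the buyer free
links. It is therefore natural to ask how far a graph can be simplified by touching only the
seller's edges.

\paragraph{Related work.}
The game was introduced in~\cite{CDF11}. That paper proves APX-hardness on general graphs with two
red costs. It also shows that the best uniform price approximates the optimum within
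$\min\{k,1+\ln b,1+\ln W\}$, where $b$ is the number of blue edges and $W$ is the largest ratio of
red costs. This analysis is tight on a path with doubled edges, and the natural linear program has
an integrality gap of the same order. Briest, Hoefer and Krysta~\cite{BHK12} extended the uniform
price guarantee to a broad family of pricing games, and Briest and Khanna~\cite{BK09} remark on
how it has resisted improvement. Variants in which the seller pays to activate edges are studied
in~\cite{BGLP14}. We know of no earlier $o(\log n)$ guarantee for planar graphs.

We take the notion of a partial cut from the work of Ostrovsky, Rabani and Siman Tov~\cite{ORS25} on a different
problem, raising the weight of a minimum spanning tree by removing edges (see~\cite{LWWY26} for
later progress on it). They certify profit by \emph{partial cuts}, which consist of the edges of a
cut that are lighter than a threshold. To analyze a solution, they break a spanning tree into
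components, contract these, and build a laminar family of cuts in the contracted graph. Each edge
is charged $O(\log n)$ times, because a vertex can be on the small side only $\log n$ times.

We also use several known tools. Deleting one of many layers to reduce treewidth is due to
Baker~\cite{Bak94}, and was extended to minor-free graphs in~\cite{DDO04,DHK05}. Contracting pieces
of a spanning tree before looking for a separator appears in Grigni's scheme for the traveling
salesman problem~\cite{Gri00}. Balancing the boundary of a subproblem follows Robertson and
Seymour~\cite{RS95}, and closing a vertex set under lowest common ancestors is a standard step
(see~\cite{FLMS12}). Dvo\v{r}\'ak~\cite{Dvo16} calls a class fractionally fragile if it has random
deletion sets that rarely hit any given element and leave a simple graph.
Theorem~\ref{thm:sparse} is a statement of this kind in which a prescribed spanning tree may not be
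touched. To our knowledge it is new.

\paragraph{Our techniques.}
We describe prices in terms of the partial cuts of~\cite{ORS25}. An
edge can be sold at price $W$ exactly when it is the only edge in some partial cut with threshold
$W$. Such a certificate survives the withdrawal of other blue edges. So withdrawing a set of edges
costs at most what these edges earned themselves.

To choose the edges to withdraw, we break the red tree into pieces that meet few blue edges and
have at most two red neighbors. We contract the pieces and find a balanced separator in the
contracted graph. A piece may be large, but once its blue edges are withdrawn it is just a tree
attached at two vertices, and these two vertices can stand in for it. Recursion gives a laminar
family in which each set has at most half the size of its parent. Hence each blue edge is at risk
only $O(\log n)$ times. We do not know which edges the optimum sells, so we use multiplicative
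weights~\cite{AHK12} to spread the withdrawals evenly. A dynamic program solves the resulting
instances.

The lower bound uses the threshold of a partial cut as a variable. Each of a few such thresholds
takes one of polynomially many values, and small gadgets impose clauses on them.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains definitions and basic lemmas. Section~\ref{sec:dp} solves
instances of small treewidth exactly. Section~\ref{sec:sparse} proves that a few withdrawals make
the treewidth small, and Section~\ref{sec:approx} derives the approximation algorithms.
Section~\ref{sec:hard} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,R\cup B)$ have $n\ge2$ vertices, red edges $R$ with costs $c:R\to\mathbb{Q}_{\ge0}$, and
blue edges $B$. The graph $(V,R)$ is connected. We discard loops and keep one edge from each class
of parallel blue edges. A blue edge may be parallel to a red one. Logarithms are to base $2$.
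Running times count arithmetic operations on numbers of polynomial length. Hidden constants may
depend on the excluded minor $K_h$.

Let $F\subseteq B$ and $e=uv\in F$. The \emph{bottleneck} of a path is the largest cost of a red
edge on it, or $0$ if it has none. The \emph{ceiling} $\rho_F(e)$ is the smallest bottleneck of a
$u$-$v$ path in $(V,R\cup F\setminus\{e\})$. Put $\rev(F)=\sum_{e\in F}\rho_F(e)$.

\begin{lemma}[{\cite[Lemma~2]{CDF11}}]\label{lem:cdf}
If the buyer purchases the blue edges $F$, then each $e\in F$ has price at most $\rho_F(e)$.
Conversely, if $F$ is acyclic, each $e\in F$ has price $\rho_F(e)$, and all other prices are
$\infty$, then the blue edges purchased are exactly $F$.
\end{lemma}

So the optimal revenue $\OPT$ is the maximum of $\rev(F)$ over acyclic $F$, and some optimal
solution uses only red costs and $\infty$ as prices. Replacing $R$ by a minimum spanning tree of
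$(V,R)$ changes no ceiling. From now on $R$ is a spanning tree.

For $S\subseteq V$ and $W>0$, the \emph{partial cut} $C_F(S,W)$ consists of those edges with exactly
one endpoint in $S$ that belong to $F$, or are red and cost less than $W$. The next four statements
are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cut}
Let $e\in F$ and $W>0$. Then $\rho_F(e)\ge W$ if and only if $C_F(S,W)=\{e\}$ for some $S$.
\end{lemma}

\begin{corollary}\label{cor:mono}
If $e\in F'\subseteq F$, then $\rho_{F'}(e)\ge\rho_F(e)$. Moreover, every $F\subseteq B$ has an
acyclic subset $F'$ with $\rev(F')\ge\rev(F)$.
\end{corollary}

\begin{lemma}[rounding]\label{lem:round}
For $0<\eps\le1/8$, we can compute in polynomial time red costs $c'\le c$ that take
$O(\eps^{-1}\log(n/\eps))$ distinct values, and no more values than $c$ does, such that the optimum
for $c'$ is at least $(1-2\eps)\OPT$.
\end{lemma}

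\begin{lemma}[cutting a forest]\label{lem:forest}
Let $T$ be a forest on $V$ with vertex weights $y\ge0$, let $X\subseteq V$, and let $N\ge1$. We can
compute in polynomial time a set $Z\supseteq X$ with $|Z|\le2(N+|X|)$ such that every component of
$T-Z$ has weight at most $y(V)/N$ and at most two neighbors in $Z$. At most $|Z|$ components have
two neighbors.
\end{lemma}

A tree decomposition of width at most $2t+1$ of a graph of treewidth $t$ can be found in time
$2^{O(t)}n^{O(1)}$~\cite{Kor21}. Together with this fact, the decomposition theorem of Demaine,
Hajiaghayi and Kawarabayashi reads as follows.

\begin{theorem}[\cite{DHK05}]\label{thm:dhk}
For every $h$ there is an integer $\gamma\ge1$ with the following property. Given a
$K_h$-minor-free graph $M$ and an integer $s\ge2$, we can partition $V(M)$ into $s$ classes, and
find for each class $S_0$ a tree decomposition of $M-S_0$ with bags of size at most $\gamma s$. The
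time is $2^{O(s)}|V(M)|^{O(1)}$.
\end{theorem}

We also use the standard fact that, for any non-negative vertex weights, every tree decomposition
has a bag whose removal leaves only components of at most half the total weight.

\section{An Algorithm for Small Treewidth}\label{sec:dp}

This section gives the exact algorithm that the approximation schemes call as a subroutine.

\begin{theorem}\label{thm:dp}
An instance with treewidth at most $t$ and $k$ distinct red costs can be solved exactly in time
$(tk+1)^{O(t)}n^{O(1)}$. If the graph is planar, the time is $(k+1)^{O(t)}n^{O(1)}$.
\end{theorem}

Let $c_1<\dots<c_k$ be the red costs. We search over prices in $\{c_1,\dots,c_k,\infty\}$. Give
\emph{time} $2j-1$ to the blue edges of price $c_j$, time $2j$ to the red edges of cost $c_j$, and
time $\infty$ to the remaining blue edges. Let $E_i$ be the set of edges with time at most $i$, and
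let $\cc(E_i)$ be the number of components of $(V,E_i)$. Kruskal's algorithm, run in order of time,
buys $\cc(E_{2j-2})-\cc(E_{2j-1})$ blue edges of price $c_j$. So the revenue is
\begin{equation}\label{eq:rev}
\sum_{i=0}^{2k-1}\alpha_i\cc(E_i),\qquad\text{where }\alpha_{2j-2}=c_j\text{ and }\alpha_{2j-1}=-c_j.
\end{equation}

A \emph{branch decomposition} is a rooted binary tree whose leaves are the edges of $G$. For a node
$x$, let $G_x$ be the subgraph formed by the edges below $x$. Let $\partial x$ be the set of
vertices of $G_x$ that also meet an edge outside $G_x$. The width is $w=\max_x|\partial x|$. A tree
decomposition of width $t'$ yields a branch decomposition of width at most $t'+1$~\cite{RS91}, so
we can obtain $w=O(t)$.

Fix prices for the blue edges of $G_x$. Their \emph{state} is the sequence
$\Pi_0,\dots,\Pi_{2k-1}$, where $\Pi_i$ is the partition of $\partial x$ by the components of
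$(V(G_x),E(G_x)\cap E_i)$. Their \emph{value} is $\sum_i\alpha_in_i$, where $n_i$ is the number of
these components that miss $\partial x$. For each node and each state that occurs, the algorithm
stores prices of maximum value.

\begin{claim}\label{cl:dp}
If at most $\Lambda$ states occur at each node, then an optimal solution is found in time
$\Lambda^2n^{O(1)}$.
\end{claim}

\begin{proof}
At a leaf we try all prices. Let $x$ have children $x'$ and $x''$. The graphs $G_{x'}$ and $G_{x''}$
share no edge, their common vertices lie in $\partial x'\cap\partial x''$, and
$\partial x\subseteq\partial x'\cup\partial x''$. Fix prices in both graphs and a time $i$. A
component of a child that misses the child's boundary is a component at $x$, and it misses
$\partial x$. The other components at $x$ correspond to the blocks of the partition of
$\partial x'\cup\partial x''$ generated by the two children's partitions. Thus the two states
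determine the state at $x$. They also determine the amount by which the value at $x$ differs from
the sum of the two values. So it suffices to combine the stored solutions in all pairs. At the
root the boundary is empty, and the value equals~\eqref{eq:rev}.
\end{proof}

\begin{claim}\label{cl:count}
At most $(2kw+1)^w$ states occur at each node.
\end{claim}

\begin{proof}
Order $\partial x$. For each vertex, record the first $i$ at which its block in $\Pi_i$ contains an
earlier vertex, and a link to one such vertex, or record that this never happens. Blocks only grow
with $i$. So the links recorded at times up to $i$ stay inside the blocks of $\Pi_i$, and they lead
from every vertex to the first vertex of its block. Hence the records determine the state.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:dp}}
The first bound follows from Claims~\ref{cl:dp} and~\ref{cl:count}.

Suppose that $G$ is planar. Replace each blue edge by a blue edge in series with a red edge of cost
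$0$. This changes no ceiling, so by Corollary~\ref{cor:mono} it gives an equivalent instance. The
graph is now simple, with treewidth at most $\max\{t,2\}$ and at most $k+1$ red costs. The ceiling
of an edge depends only on the cycles through it, so we can solve each $2$-connected block
separately. The red edges of a block form a spanning tree of that block.

For a simple $2$-connected plane graph, one can compute in polynomial time a branch decomposition
of minimum width with the following property~\cite{ST94,DPBF10}. For each non-root node $x$, some
simple closed curve meets the graph exactly in $\partial x$ and separates the edges of $G_x$ from
the others. Every $\Pi_i$ is then a non-crossing partition of the vertices along this curve. The
number of sequences of $\ell$ non-crossing partitions of $w$ points, each refining the next, is
$\frac{1}{\ell w+1}\binom{(\ell+1)w}{w}\le(3(\ell+1))^w$~\cite{Ede80}. We apply Claim~\ref{cl:dp}
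with $\ell\le2k+2$ and $w=O(t)$.
\end{proofof}

Since $t,k<n$, we get the following improvement on the exponent $O(t^2)$ of~\cite{CDF13}.

\begin{corollary}\label{cor:xp}
\textsc{StackMST} can be solved in time $n^{O(t)}$ on graphs of treewidth $t$.
\end{corollary}

\section{Sparse Specification of the Optimum}\label{sec:sparse}

We now show that most of the revenue of any solution lies in a subgraph of small treewidth that
contains all the red edges. The theorem is stated for arbitrary weights on the blue edges. Fix $h$,
let $\gamma$ be the constant of Theorem~\ref{thm:dhk}, and put $\beta=64+16\gamma$.

\begin{theorem}\label{thm:sparse}
Let $G=(V,R\cup B)$ be a $K_h$-minor-free graph in which $R$ is a forest. Let
$y:B\to\mathbb{Q}_{\ge0}$, let $s\ge2\beta$ be an integer, and let $d=\lfloor\log n\rfloor+1$. In
time $2^{O(s)}n^{O(1)}$ we can compute $B'\subseteq B$ such that $(V,R\cup B')$ has treewidth at
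most $2\beta s$ and
\[
y(B')\ge\left(1-\frac{\beta}{s}\right)^{d}y(B).
\]
\end{theorem}

Put $b=\beta s$ and $\delta=\beta/s$. The induction carries a set $X$ of boundary vertices.

\begin{lemma}\label{lem:ind}
Let $G$, $y$ and $s$ be as in Theorem~\ref{thm:sparse}. Let $X\subseteq V$ and an integer $d\ge0$
satisfy $|X|\le b$ and $|V\setminus X|<2^d$. Then there is $B'\subseteq B$ with
$y(B')\ge(1-\delta)^dy(B)$ such that $(V,R\cup B')$ has a tree decomposition with bags of size at
most $2b$, one of which contains $X$.
\end{lemma}

If $V=X$, then we take $B'=B$ and a single bag. Assume that $V\ne X$, so $d\ge1$, and that the lemma
holds for $d-1$.

\paragraph{Constructing the graph of pieces.}
For a vertex $v$, let $y(v)$ be the total weight of the blue edges at $v$. Then $y(V)=2y(B)$. Apply
Lemma~\ref{lem:forest} to the red forest and $X$, with $N=s^2$. We call the vertices of the
resulting set $Z$ \emph{terminals}, and the components of $(V,R)-Z$ \emph{pieces}. Every piece $P$
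has $y(P)\le2y(B)/s^2$. Let $\partial P$ be the set of terminals joined to $P$ by a red edge, so
$|\partial P|\le2$.

Let $M$ be the simple graph obtained from $G$ by contracting every piece. Its nodes are the
terminals and the pieces, and it has both red and blue adjacencies. It is a minor of $G$, so it is
$K_h$-minor-free. A node is \emph{major} if it is a terminal or a piece with $|\partial P|=2$. There
are at most $2|Z|\le4(s^2+b)$ major nodes. The other pieces may be numerous, and we will control
only their weight.

\paragraph{Choosing the separator.}
Partition the nodes of $M$ into $s$ classes by Theorem~\ref{thm:dhk}. Fewer than $s/2$ classes hold
more than a $2/s$ fraction of the major nodes. Fewer than $s/2$ classes hold more than a $2/s$
fraction of the total weight of the pieces. So some class $S_0$ has at most $8(s^2+b)/s$ major
nodes, and its pieces weigh at most $4y(B)/s$ in total.

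In the tree decomposition of $M-S_0$ choose two balanced bags $S_1$ and $S_2$. For $S_1$, weigh a
node by the number of vertices of $V\setminus X$ in it. For $S_2$, weigh it by the number of
vertices of $X$ in it. Put $S=S_0\cup S_1\cup S_2$. For a component $Q$ of $M-S$, let
$V_Q\subseteq V$ be the union of its nodes. Then
\begin{equation}\label{eq:half}
|V_Q\setminus X|\le|V\setminus X|/2\qquad\text{and}\qquad|V_Q\cap X|\le|X|/2.
\end{equation}
Let $D$ be the set of blue edges that have an endpoint in a piece of $S$. These are the edges that
we withdraw. Let $Z_S$ be the set of terminals in $S$. Let $A$ be the union of $Z_S$ and of the sets
$\partial P$ of the major pieces $P\in S$.

\begin{claim}\label{cl:small}
$y(D)\le\delta\,y(B)$ and $|A|\le b/2$.
\end{claim}

\begin{proof}
The set $S_1\cup S_2$ has at most $2\gamma s$ nodes. Hence
\[
y(D)\le\frac{4y(B)}{s}+2\gamma s\cdot\frac{2y(B)}{s^2}=\frac{4+4\gamma}{s}\,y(B)\le\delta\,y(B).
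\]
Each major node of $S$ contributes at most two vertices to $A$. Since $s\ge64$,
\[
|A|\le2\left(\frac{8(s^2+b)}{s}+2\gamma s\right)=(16+4\gamma)s+\frac{16b}{s}\le\frac b4+\frac b4.
\qedhere
\]
\end{proof}

\paragraph{The subproblems.}
For each component $Q$ of $M-S$, let $G_Q$ be the graph on $V_Q\cup Z_S$ whose edges are the edges
of $G[V_Q\cup Z_S]$ with at least one endpoint in $V_Q$. Its boundary is
$X_Q=(X\cup A)\cap(V_Q\cup Z_S)$.

\begin{claim}\label{cl:sub}
The pair $G_Q,X_Q$ satisfies the hypotheses of Lemma~\ref{lem:ind} with $d-1$.
\end{claim}

\begin{proof}
The graph $G_Q$ is a subgraph of $G$, so it is $K_h$-minor-free and its red edges form a forest. As
$Z_S\subseteq A$, we have $|X_Q|\le|X\cap V_Q|+|A|\le b$ by~\eqref{eq:half} and
Claim~\ref{cl:small}. The vertices of $G_Q$ outside $X_Q$ lie in $V_Q\setminus X$, so
by~\eqref{eq:half} there are fewer than $2^{d-1}$ of them.
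\end{proof}

\begin{proofof}{Lemma~\ref{lem:ind}}
No edge joins two different sets $V_Q$. So every edge of $G$ is of exactly one of three types: it
has an endpoint in a piece of $S$, it has both endpoints in $Z_S$, or it belongs to exactly one
graph $G_Q$. By Claim~\ref{cl:sub} and induction, we get for each $Q$ a set $B'_Q$ of blue edges and
a tree decomposition $\mathcal T_Q$. Let $B'$ consist of all the sets $B'_Q$ and the blue edges of
the second type. The blue edges of the first type form $D$. Therefore
\[
y(B')\ge(1-\delta)^{d-1}\bigl(y(B)-y(D)\bigr)\ge(1-\delta)^dy(B).
\]

We build the tree decomposition from a root bag $X\cup A$. This bag has size at most $2b$ and
covers the edges of the second type. Attach each $\mathcal T_Q$ to the root through its bag that
contains $X_Q$. A vertex of $G_Q$ that also lies in the root bag or in another subproblem belongs
to $X_Q$. Hence the bags that contain any given vertex form a subtree. At this point every terminal
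appears in some bag.

It remains to insert the pieces $P\in S$. In $(V,R\cup B')$, the only edges that meet $P$ are the
edges of the red tree on $P$ and the red edges from $P$ to $\partial P$. Take a decomposition of the
tree $P$ with bags of size at most $2$, and add $\partial P$ to all its bags. Attach it to an
existing bag that contains $\partial P$. If $|\partial P|=2$, the root is such a bag, by the
definition of $A$. If $|\partial P|\le1$, such a bag exists because every terminal appears in one.
The result is the required tree decomposition.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:sparse}}
Apply Lemma~\ref{lem:ind} with $X=\emptyset$. The proof of the lemma is a recursive algorithm of
depth at most $d$. The sets $V\setminus X$ of the calls at a given depth are disjoint. So at most
$nd$ calls have $V\ne X$, and each of them makes at most $n$ further calls. The work within one call
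is $2^{O(s)}n^{O(1)}$.
\end{proofof}

\section{Revenue Approximation}\label{sec:approx}

If we could apply Theorem~\ref{thm:sparse} with the optimal prices as weights, one call would
suffice. Instead, we call it repeatedly and shift the weight toward the edges that have been
withdrawn most often. We solve each of the resulting instances exactly and keep the best answer.
See Algorithm~\ref{alg:main}. It takes parameters $0<\eps\le1/8$ and $s\ge2\beta$. Throughout,
$d=\lfloor\log n\rfloor+1$ and $\theta=(1-\beta/s)^d$.

\begin{algorithm}[ht]
\SetAlgoLined
\LinesNumbered
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{$G=(V,R\cup B)$, $c$, $\eps$, $s$}
$c'\gets$ the rounded costs of Lemma~\ref{lem:round}\;
$y(e)\gets1$ for all $e\in B$\;
$J\gets\lceil\ln(|B|+2)/(\eps^2\theta)\rceil$\;
\For{$i=1,\dots,J$}{
  $B_i\gets$ the set given by Theorem~\ref{thm:sparse} for $y$ and $s$\;
  $y(e)\gets(1-\eps)\,y(e)$ for all $e\in B_i$\;
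  $F_i\gets$ an optimal acyclic set for $(V,R\cup B_i)$ with costs $c'$, by Theorem~\ref{thm:dp}\;
}
\Return{the set $F_i$ of largest revenue under $c$, priced at its ceilings}
\caption{Revenue Approximation Algorithm}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
On a $K_h$-minor-free graph, Algorithm~\ref{alg:main} earns at least $(1-4\eps)\,\theta\cdot\OPT$.
\end{theorem}

We first show that no edge is withdrawn too often.

\begin{lemma}\label{lem:mw}
Every blue edge belongs to at least $(1-\eps)^2\theta J$ of the sets $B_1,\dots,B_J$.
\end{lemma}

\begin{proof}
In each iteration $y(B_i)\ge\theta\,y(B)$, so the update multiplies $y(B)$ by at most
$1-\eps\theta$. Suppose that $e$ belongs to $\kappa$ of the sets. Its final weight is
$(1-\eps)^\kappa$, and $\ln|B|\le\eps^2\theta J$. Hence
\[
(1-\eps)^\kappa\le|B|\exp(-\eps\theta J)\le\exp\bigl(-(1-\eps)\eps\theta J\bigr).
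\]
Take logarithms and use $\ln\frac1{1-\eps}\le\frac{\eps}{1-\eps}$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Write $\rho'$ and $\rev'$ for ceilings and revenue under $c'$. Let $F^*$ be an optimal acyclic set
for $c'$, so $\rev'(F^*)\ge(1-2\eps)\OPT$. The set $F^*\cap B_i$ is feasible in iteration $i$. By
Corollary~\ref{cor:mono}, and since $c'\le c$,
\[
\rev(F_i)\ge\rev'(F_i)\ge\rev'(F^*\cap B_i)\ge\sum_{e\in F^*\cap B_i}\rho'_{F^*}(e).
\]
Averaging over $i$ and applying Lemma~\ref{lem:mw} gives
\[
\max_i\rev(F_i)\ge(1-\eps)^2\theta\,\rev'(F^*)\ge(1-4\eps)\,\theta\cdot\OPT.
\]
By Lemma~\ref{lem:cdf}, the output prices earn this amount.
\end{proofof}

\paragraph{Running time.}
Each iteration solves an instance of treewidth $O(s)$ with $k'=O(\eps^{-1}\log(n/\eps))$ distinct
costs. By Theorems~\ref{thm:dp} and~\ref{thm:sparse}, the total time is $J\,(sk')^{O(s)}n^{O(1)}$.
On planar graphs it is $J\,(k'+1)^{O(s)}n^{O(1)}$. Two choices of $s$ give our results.

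\begin{corollary}\label{cor:results}
Fix $h$, and let $n\ge4$ and $0<\eps\le1/8$. On $K_h$-minor-free graphs, \textsc{StackMST} has the
following deterministic algorithms.
\begin{enumerate}
\item A $(1-\eps)$-approximation in time $n^{O(\eps^{-1}\log(\eps^{-1}\log n))}$.
\item A $(1-\eps)$-approximation in time $n^{O(\eps^{-1}\log(k+1))}$, if the graph is planar and has
$k$ distinct red costs.
\item For every fixed $\eta>0$, a polynomial time $O(\log^\eta n)$-approximation.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first two items take $s=\lceil\beta d/\eps\rceil$. Then $\theta\ge1-\eps$ and
$J=O(\eps^{-2}\log n)$, and the revenue is at least $(1-5\eps)\OPT$. We have $s=O(\eps^{-1}\log n)$,
$\log(sk')=O(\log(\eps^{-1}\log n))$ and $k'\le k$, which gives the stated times. Finally, replace
$\eps$ by $\eps/5$.

For the third item take $\eps=1/8$ and $s=\max\{2\beta,\lceil2\beta d/(\eta\ln d)\rceil\}$. As
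$\beta/s\le1/2$, we have $\theta\ge\exp(-2\beta d/s)\ge d^{-\eta}$. So the revenue is at least
$\OPT/(2d^\eta)$, and $J$ is polylogarithmic. Moreover, $s=O(\log n/\log\log n)$ and
$k'=O(\log n)$, so $(sk')^{O(s)}$ is polynomial in $n$.
\end{proof}

\section{A Lower Bound for Treewidth}\label{sec:hard}

In this section we prove the conjecture of~\cite{CDF13}, and show that the exponent in
Corollary~\ref{cor:xp} is optimal.

\begin{theorem}\label{thm:hard}
\textsc{StackMST} is W[1]-hard when parameterized by the treewidth $t$, even with polynomially
bounded integer costs. Unless the ETH fails, it has no algorithm with running time $f(t)\,n^{o(t)}$
for a computable function $f$.
\end{theorem}

We reduce from the problem of finding a clique of size $\lambda$ in a simple graph $H$ on
$\{1,\dots,q\}$. This problem is W[1]-hard in $\lambda$, and under the ETH it has no
$f(\lambda)\,q^{o(\lambda)}$ time algorithm~\cite{CHKX06}.

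\subsection{Clauses on thresholds}

There are $2\lambda$ variables $x_1,\bar x_1,\dots,x_\lambda,\bar x_\lambda$ with values in
$\{0,\dots,q\}$. A \emph{literal} is a condition $x\le a$ on one variable. We impose two families
of clauses.
\begin{itemize}
\item For each $i$ and each $a\in\{2,\dots,q\}$, the clause
$(x_i\le a-1)\vee(\bar x_i\le q+1-a)$.
\item For each $i<j$ and each ordered pair $(u,v)$ of equal or non-adjacent vertices of $H$, the
clause $(x_i\le u-1)\vee(\bar x_i\le q-u)\vee(x_j\le v-1)\vee(\bar x_j\le q-v)$.
\end{itemize}

\begin{claim}\label{cl:clauses}
The graph $H$ has a clique of size $\lambda$ if and only if some assignment satisfies all the
clauses and has sum at least $\lambda(q+1)$.
\end{claim}

\begin{proof}
The first family holds if and only if $x_i+\bar x_i\le q+1$ for all $i$. Indeed, a violated clause
forces a sum of at least $q+2$, and such a sum violates the clause with $a=x_i$. So the first family
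holds with total at least $\lambda(q+1)$ exactly when $x_i+\bar x_i=q+1$ for all $i$. In that case
$x_i\in\{1,\dots,q\}$, and the clause for $i,j,u,v$ fails exactly when $x_i=u$ and $x_j=v$. Hence
the second family says that $x_1,\dots,x_\lambda$ are distinct and pairwise adjacent.
\end{proof}

\subsection{The pricing instance}

Put $\Gamma=2\lambda q+1$ and $L=\Gamma+2q+1$. The graph has a root $r$ and the following parts.
\begin{itemize}
\item For each variable $x$, a vertex $p_x$. It is joined to $r$ by a red edge of cost $L+q$ and by
a blue edge $g_x$.
\item For each clause $C$, a vertex $z_C$. It is joined to $r$ by a red edge of cost $L$.
\item For each occurrence $\ell$ of a literal $x\le a_\ell$ in a clause $C$, two vertices $u_\ell$
and $v_\ell$. The red edge $v_\ell p_x$ costs $L+a_\ell$. The red edge $u_\ell r$ costs
$b_\ell=3L+a_\ell-\Gamma$. The three edges $u_\ell r$, $u_\ell z_C$ and $u_\ell v_\ell$ are blue.
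\end{itemize}
The red edges form a spanning tree, and they all cost at least $L$. Note that $b_\ell>2(L+q)$. The
other red edges, which we call \emph{light}, cost at most $L+q$. They connect all the vertices
except the $u_\ell$.

A \emph{selection} $\sigma$ is a set of literal occurrences with at most one from each clause. For a
variable $x$, let $\sigma(x)$ be the minimum of $q$ and of the bounds $a_\ell$ of the selected
literals on $x$.

\begin{lemma}\label{lem:value}
$\displaystyle\OPT=\sum_\ell b_\ell+2\lambda L+\max_\sigma\Bigl(\Gamma|\sigma|+\sum_x\sigma(x)\Bigr)$.
\end{lemma}

\begin{proof}
Let $F$ be acyclic. If $u_\ell$ meets exactly one edge of $F$, then that edge has ceiling $b_\ell$,
because every other path out of $u_\ell$ starts with the red edge $u_\ell r$. If $u_\ell$ meets two
edges of $F$, then each has ceiling at most $L+q$, by a path through the other one and light edges.
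So if $u_\ell$ meets at most two edges of $F$, they earn at most $b_\ell$ together. Replace them by
the single blue edge $u_\ell r$, which earns $b_\ell$. The set stays acyclic. No simple path now
passes through $u_\ell$, so no other ceiling decreases.

We may therefore assume that for each $\ell$, either $u_\ell r$ is the only edge of $F$ at $u_\ell$,
or all three blue edges at $u_\ell$ are in $F$. Let $\sigma$ be the set of occurrences of the second
kind. Two of them in the same clause $C$ would give a blue cycle through $r$ and $z_C$, so $\sigma$
is a selection. Conversely, every selection arises in this way from an acyclic set that contains
all the edges $g_x$.

Let $\ell\in\sigma$ belong to the clause $C$. The edges $u_\ell r$ and $u_\ell z_C$ have ceiling at
most $L$, through the red edge $rz_C$. Their ceiling is exactly $L$, since $F$ is acyclic and no red
edge costs less.

Now fix a variable $x$, and let $\sigma_x$ be the set of selected literals on $x$. Suppose that
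$g_x\in F$. For $\ell\in\sigma_x$, the edge $u_\ell v_\ell$ has ceiling $L+a_\ell$. Indeed, the only
other edge at $v_\ell$ has this cost, and the path $v_\ell,p_x,r,u_\ell$ can use blue edges after it.
A path from $p_x$ to $r$ that avoids $g_x$ starts with the red edge $p_xr$, or with $p_xv_\ell$ for
some $\ell\in\sigma_x$. In the latter case it can finish with blue edges. So $g_x$ has ceiling
$L+\sigma(x)$, and these edges together earn
\begin{equation}\label{eq:port}
L+\sigma(x)+\sum_{\ell\in\sigma_x}(L+a_\ell).
\end{equation}
Suppose instead that $g_x\notin F$. If $\sigma_x=\emptyset$, nothing is earned here. Otherwise let
$\ell_0\in\sigma_x$ have the smallest bound. The edge $u_{\ell_0}v_{\ell_0}$ has ceiling at most
$L+q$. For every other $\ell\in\sigma_x$, the path $v_\ell,p_x,v_{\ell_0},u_{\ell_0},r,u_\ell$ shows
that $u_\ell v_\ell$ has ceiling at most $L+a_\ell$. As $q<L$, the total is less
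than~\eqref{eq:port}.

Summing up,
\[
\rev(F)\le\sum_{\ell\notin\sigma}b_\ell+\sum_{\ell\in\sigma}(3L+a_\ell)+\sum_x\bigl(L+\sigma(x)\bigr),
\]
with equality if $F$ contains every $g_x$. Since $3L+a_\ell=b_\ell+\Gamma$, the lemma follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:hard}}
Let $m$ be the number of clauses. We show that the maximum in Lemma~\ref{lem:value} is at least
$\Gamma m+\lambda(q+1)$ if and only if $H$ has a clique of size $\lambda$.

Given a clique, take the assignment of Claim~\ref{cl:clauses} and select a true literal in each
clause. Then $|\sigma|=m$, and $\sigma(x)$ is at least the value of $x$ for every variable $x$. So
the bound is reached. Conversely, suppose that $\sigma$ reaches the bound. Since
$\sum_x\sigma(x)\le2\lambda q<\Gamma$, it selects a literal in every clause. The assignment
$x\mapsto\sigma(x)$ makes all selected literals true, and its sum is at least $\lambda(q+1)$. By
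Claim~\ref{cl:clauses}, $H$ has a clique of size $\lambda$.

The instance has $O(\lambda^2q^2)$ vertices and integer costs of size $O(\lambda q)$. Deleting $r$
and the $2\lambda$ vertices $p_x$ leaves one tree for each clause. So the treewidth is at most
$2\lambda+2$, and both statements follow.
\end{proofof}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proofof}{Lemma~\ref{lem:cut}}
Let $e=uv$, and let $G'$ be the graph on $V$ formed by $F\setminus\{e\}$ and the red edges of cost
less than $W$. By definition, $\rho_F(e)\ge W$ if and only if $G'$ has no $u$-$v$ path. This holds
if and only if some set $S$ separates $u$ from $v$ and is crossed by no edge of $G'$, that is,
$C_F(S,W)=\{e\}$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:mono}}
If $C_F(S,W)=\{e\}$ and $e\in F'\subseteq F$, then $C_{F'}(S,W)=\{e\}$. The first statement follows
from Lemma~\ref{lem:cut}. An edge on a cycle of $F$ has ceiling $0$. Removing all such edges leaves
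an acyclic set, and by the first statement it lowers no other ceiling.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:round}}
Let $\mu=\max_{e\in B}\rho_{\{e\}}(e)$. Then $\mu\le\OPT$, and by Corollary~\ref{cor:mono} no ceiling
exceeds $\mu$. If $B=\emptyset$ or $\mu=0$, take $c'=0$. Otherwise, put $\varphi(a)=0$ for
$a<\eps\mu/n$. For $a\ge\eps\mu/n$, let $\varphi(a)$ be the largest number of the form
$(1+\eps)^i\eps\mu/n$, with $i\ge0$ an integer, that is at most $\min\{a,\mu\}$. Put
$c'=\varphi\circ c$. The bounds on the number of values are immediate.

The function $\varphi$ is non-decreasing and $\varphi(0)=0$, so the ceilings under $c'$ are
$\varphi(\rho_F(e))$. For $0\le a\le\mu$ we have $\varphi(a)\ge(1-\eps)a-\eps\mu/n$. An optimal
acyclic set has fewer than $n$ edges. So its revenue under $c'$ is at least
$(1-\eps)\OPT-\eps\mu\ge(1-2\eps)\OPT$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:forest}}
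Root every tree of $T$. As long as some vertex has a remaining subtree of weight more than $y(V)/N$,
mark a deepest such vertex and remove its remaining subtree. At most $N$ vertices get marked, and
deleting them from $T$ leaves components of weight at most $y(V)/N$. Now mark the vertices of $X$ as
well. Let $Z$ be the closure of the marked set under lowest common ancestors, taken within each
tree. The closure at most doubles the size of the set.

A component $P$ of $T-Z$ has at most one neighbor above it, the parent of its top vertex. If two
vertices of $Z$ had their parents in $P$, then their lowest common ancestor would lie both in $P$
and in $Z$, which is impossible. So $P$ also has at most one neighbor below it. Different components
have different neighbors below them, so at most $|Z|$ components have two neighbors.
\end{proofof}

\end{document}
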